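\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\newtheorem*{Thmn}{Theorem}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Linearization in total variation]
{The linearization of the free central limit operator and convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

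\begin{abstract}
We compare the free central limit operator with its linearization at the semicircle law,
which was diagonalized by Anshelevich. For every probability measure and every number of
summands, the linearization gives the total variation distance to the semicircle law up to
absolute constants. We also bound the remainder sharply. As consequences, we characterize
each polynomial rate of convergence and prove the free Berry--Esseen inequality in total
variation for unbounded, non-identically distributed summands.
\end{abstract}

\maketitle

\section{Introduction}
The free Central Limit Theorem (CLT) says that the standard semicircle law $\chi$ attracts
the orbits of a nonlinear map. Write $\mu \circ S_b$ for the image of $\mu$ under
$x \mapsto bx$, write $\boxplus$ for the additive free convolution \cite{BV93}, and put
\[
T_n \mu = \mu^{\boxplus n} \circ S_{1/\sqrt n}.
\]
The \emph{free central limit operator} is $T = T_2$, and its iterates are $T^m = T_{2^m}$.
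Anshelevich \cite[Theorem 2.4]{Ans99} diagonalized the G\^ateaux derivative $L$ of $T$ at
$\chi$, taken in the topology of convergence of moments. Its eigenvalues are $2^{1-k/2}$,
with the Chebyshev eigenfunctions
\[
e_k = \frac{\cos(k \arccos(x/2))}{\pi \sqrt{4-x^2}} \, \mathbf 1_{(-2,2)}(x) \, dx .
\]
He deduced that, once the mean and the variance are fixed, $\chi$ is spectrally stable in a
Hilbert space of densities on $[-2,2]$. These are statements about $L$, and they leave open
how much $L$ says about the orbits of $T$.

We will see that the derivative $L_n$ of $T_n$ at $\chi$ is a bounded operator on all finite
real measures with the total variation norm $\norm{\cdot}$. It satisfies
$L_n e_k = n^{1-k/2} e_k$ and $L_{2^m} = L^m$. Our main result is the following.

\begin{Thmn}
There are absolute constants $c, C > 0$ with the following property. Let $\mu$ be any
probability measure on $\R$, let $n \geq 2$, and put $\ell = L_n(\mu - \chi)$. Then
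\begin{equation}
\label{eq:main}
c \min(1, \norm{\ell}) \leq \norm{T_n \mu - \chi} \leq C \norm{\ell},
\end{equation}
and, with $x_n = \frac{9 \sqrt n}{10} + \frac{10}{9 \sqrt n}$,
\begin{equation}
\label{eq:rem}
\norm{T_n \mu - \chi - \ell} \leq
C \Bigl( \norm{\ell} \log \bigl(2 + \norm{\ell}^{-1} \bigr) \Bigr)^{3/2}
+ C n \, \mu(\abs{x} \geq x_n).
\end{equation}
\end{Thmn}

Nothing is assumed about the moments, the support or the regularity of $\mu$, and $n$ need
not be large. The first term on the right of \eqref{eq:rem} is sharp, logarithm included,
and the second cannot be omitted. The classical analogue of \eqref{eq:main} is false.

There are two lines of earlier work on the nonlinear problem. The first concerns densities.
Bercovici and Voiculescu \cite{BV95} discovered that these converge in the free CLT for
bounded summands, and Wang \cite{Wan10} removed the boundedness. Chistyakov and G\"otze
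found the asymptotics of $\norm{T_n \mu - \chi}$ at the orders $n^{-1/2}$ and $n^{-1}$ for
compactly supported $\mu$ \cite{CG13}, and later expanded the density assuming a finite
fourth moment \cite{CG17}. D\'{\i}az and Jaramillo \cite{DJ24} gave a Berry--Esseen bound in
total variation for summands with uniformly bounded supports. The second line concerns
weaker metrics. Hamdan \cite{Ham23} constructed a metric in which $T$ is a contraction.
Bounds in the Kolmogorov distance were proved in \cite{Kar07,CG08,CG13,Neu24}, and recently
Maejima and Sakuma \cite{MS26} obtained the full Berry--Esseen inequality in that distance
for non-identically distributed summands.

From the Theorem we obtain the asymptotics in total variation at every order $n^{1-k/2}$,
assuming only $k$ moments, as well as necessary and sufficient conditions for each
polynomial rate. Its version for unequal summands gives the inequality of \cite{MS26} in
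total variation. The classical models for two-sided results of this kind are those of
Ibragimov \cite{Ibr66} and Hall \cite{Hal82} for the Kolmogorov distance.

As in \cite{CG08,MS26}, we treat the Cauchy transform of the sum as the root of a perturbed
quadratic equation; for the stability of the subordination equations see also \cite{Kar13}.
The additional ingredient is Proposition~\ref{prop:lin}. It uses the positivity of
$\mu - \chi$ off $[-2,2]$ to control the perturbation by $\norm{\ell}$ alone, so that no
truncation is needed.

\section{The Linear Problem}
\subsection{Notation}
The letters $c, C$ denote positive absolute constants, and $C_k$ depends only on $k$. The
Cauchy transform of a finite real measure $\eta$ is $G_\eta(z) = \int (z-x)^{-1} d\eta(x)$.
The function $K(w) = w + 1/w$ maps $\D^- = \{\abs{w} < 1, \ \im w < 0\}$ conformally onto
$\C^+$, with inverse $G_\chi$.

On $(-2,2)$ we use the coordinate $x = 2 \cos\theta$, $0 < \theta < \pi$, and call a density
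with respect to $d\theta$ an \emph{angular density}. Thus $e_k$ has angular density
$\frac1\pi \cos k\theta$, and $\chi = e_0 - e_2$ has angular density
$\frac2\pi \sin^2\theta$. For $0 < y < 1$ put
\[
I_y = \{2\cos\theta : \sin\theta \geq y\}, \qquad J_y = \R \setminus I_y .
\]
The monic Chebyshev polynomials are given by $q_0 = 1$ and $q_k(K(v)) = v^k + v^{-k}$ for
$k \geq 1$.

\subsection{Background}
A finite real measure $\eta$ is determined by the function
\[
\Psi_\eta(w) = -w K'(w) \, G_\eta(K(w)) = \int \frac{1-w^2}{1 - xw + w^2} \, d\eta(x),
\qquad w \in \D^- .
\]
Put $H(v,w) = \frac{v+w}{v-w}$. If $K(v) = x$, then
\begin{equation}
\label{eq:delta}
\Psi_{\delta_x}(w) = \tfrac12 \bigl( H(v,w) + H(1/v,w) \bigr).
\end{equation}
For $\abs{x} \leq 2$ this equals $\sum_{k \geq 0} q_k(x) w^k$, and hence
$\Psi_{e_k}(w) = w^k$.

The formula for $L$ in \cite[\S 3.5]{Ans99} is $G_{L\eta} = 2 (G_\eta \circ \omega) \omega'$,
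where $\omega = K(G_\chi/\sqrt2)$. Equivalently, $\Psi_{L\eta}(w) = 2\Psi_\eta(w/\sqrt2)$.
The same computation applies to $T_n$, so we define
\begin{equation}
\label{eq:Pb}
L_n = n P_{1/\sqrt n}, \qquad \text{where} \quad \Psi_{P_b \eta}(w) = \Psi_\eta(bw),
\quad 0 < b < 1 .
\end{equation}
Only this definition is used below. We first check that the measure $P_b \eta$ exists.

\subsection{The kernel}
\label{sec:kernel}
Define measures $p_v$ by
\[
p_v =
\begin{cases}
e_0 + 2\sum_{k \geq 1} \re(v^{-k}) \, e_k, & v \in \C, \ \abs{v} > 1, \\
\delta_{2v}, & v = \pm 1, \\
2\delta_{K(v)} - p_{1/v}, & v \in \R, \ 0 < \abs{v} < 1 .
\end{cases}
\]
On the unit circle $\re H(v,w) = (\abs{v}^2 - 1)/\abs{v-w}^2$. From this and
\eqref{eq:delta} we see that in all three cases
$\Psi_{p_v} = \frac12 (H(v,\cdot) + H(\bar v, \cdot))$, and that on $(-2,2)$ the measure
$p_v$ has angular density $\frac1\pi \re \Psi_{p_v}(e^{-i\theta})$. For $\abs{v} > 1$ it is
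a probability measure on $(-2,2)$ with $\int \cos k\theta \, dp_v = \re v^{-k}$. It always
has total mass $1$ and norm at most $3$.

Given $\eta$ and $b$, let $v_x, 1/v_x$ be the roots of $K(v) = x$, and put
\begin{equation}
\label{eq:sigma}
\sigma = \int \tfrac12 \bigl( \delta_{v_x/b} + \delta_{1/(b v_x)} \bigr) \, d\eta(x).
\end{equation}
This measure is invariant under conjugation. The points $\abs{x} \leq 2$ contribute to it on
the circle $\abs{v} = 1/b$, and the other points on the real line. Since
$H(v/b,w) = H(v,bw)$, we have $\int H(v,w) \, d\sigma(v) = \Psi_\eta(bw)$. Therefore
\[
P_b \eta = \int p_v \, d\sigma(v)
\]
satisfies \eqref{eq:Pb}. The operator $P_b$ preserves total mass. Its norm is at most $2$,
because at least one of the two points in \eqref{eq:sigma} lies outside the closed unit
disc. Clearly $P_a P_b = P_{ab}$ and $P_b e_k = b^k e_k$.

\begin{Lemma}
\label{lem:taylor}
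Let $k \geq 1$, $x \in \R$ and $u = b(1 + \abs{x})$. Then
\[
\Bigl\Vert P_b \delta_x - \sum_{i=0}^{k-1} b^i q_i(x) e_i \Bigr\Vert
\leq C_k \min(u^{k-1}, u^k).
\]
\end{Lemma}

\begin{proof}
Both roots of $K(v) = x$ have modulus at most $1 + \abs{x}$, so
$\abs{b^i q_i(x)} \leq 2u^i$. If $u \leq 1/2$, both points in \eqref{eq:sigma} have modulus
at least $2$. Then $P_b \delta_x = \sum_{i \geq 0} b^i q_i(x) e_i$, and the tail of this
series has norm at most $4u^k$. If $u > 1/2$, use $\norm{P_b \delta_x} \leq 2$ and the
triangle inequality.
\end{proof}

\subsection{Several summands}
\label{sec:setting}
Let $\mu_1, \ldots, \mu_n$ be probability measures, and let $0 < b_j \leq 1/\sqrt2$. Let
$\sigma_j$ be the measure \eqref{eq:sigma} for $\eta = \mu_j - \chi$ and $b = b_j$, and put
\[
\ell_j = P_{b_j}(\mu_j - \chi), \qquad
\psi_j(w) = \Psi_{\mu_j - \chi}(b_j w) = \int H(v,w) \, d\sigma_j(v).
\]
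Denote by $\sigma, \ell, \psi$ the sums of these objects over $j$. The function $\psi$ is
analytic in $\sqrt2 \, \D^-$. The measure $\ell$ has total mass $0$, and on $(-2,2)$ it has
angular density $\frac1\pi \re \psi(e^{-i\theta})$.

Since $\chi$ vanishes off $[-2,2]$, each $\sigma_j$ is the sum of a \emph{positive} measure
on $\R$ and a measure of norm at most $2$ on the circle $\abs{v} = 1/b_j \geq \sqrt2$.

\begin{Prop}
\label{prop:lin}
Let $N \geq 10$ be even, and put
\[
\epsilon = \norm{\ell} + \sum_j b_j^N, \qquad \tau = \sigma(\abs{v} \leq 1 + 1/N).
\]
\begin{enumerate}
\item $0 \leq \tau \leq C\epsilon$.
\item If $\abs{w} \leq 1 + \frac{1}{2N}$ and $\im w < 0$, then
$\abs{\psi(w)} \leq C(\epsilon N + \tau/\abs{\im w})$.
\item For $0 < y < 1$,
\[
\abs{\ell}(J_y) \leq 3\tau + C\epsilon N y, \qquad
\norm{\ell} \leq 4\abs{\ell}(I_y) + C\epsilon N y .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
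(a) Off $(-2,2)$, the measure $p_v$ vanishes if $\abs{v} > 1$, and is positive with mass at
least $1$ if $\abs{v} \leq 1$. Hence $\sigma(\abs{v} \leq 1) \leq \norm{\ell}$, and so
$\int_{\abs{v} > 1} p_v \, d\sigma$ has norm at most $4\norm{\ell}$. Integrating
$\cos N\theta$ against this measure, we get
\[
\Bigl\vert \int_{\abs{v} > 1} v^{-N} d\sigma \Bigr\vert \leq 4\norm{\ell}.
\]
On the real line $v^{-N} > 0$, while the parts of $\sigma$ on the circles contribute at most
$2\sum b_j^N$ in absolute value. Therefore
\begin{equation}
\label{eq:pos}
\int_{\abs{v} > 1} \abs{v}^{-N} d\abs{\sigma} \leq 4\epsilon .
\end{equation}
Since $(1 + 1/N)^N < 3$, this proves (a).

(b) Split $\ell = \ell^{\inn} + \ell^{\out}$ and $\psi = \psi^{\inn} + \psi^{\out}$ by
integrating over $\abs{v} \leq 1 + 1/N$ and over its complement $\Omega$. In the first
region $\sigma$ is positive and carried by $\R$, so
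$\abs{\psi^{\inn}(w)} \leq 3\tau/\abs{\im w}$ and $\norm{\ell^{\inn}} \leq 3\tau$. The
numbers
\[
c_k = \int_\Omega v^{-k} d\sigma = \int \cos k\theta \, d\ell^{\out}
\]
thus satisfy $\abs{c_k} \leq \norm{\ell} + 3\tau \leq C\epsilon$. Expanding $H$ gives
\[
\psi^{\out}(w) = c_0 + 2\sum_{k=1}^N c_k w^k
+ 2w^{N+1} \int_\Omega \frac{v^{-N}}{v-w} \, d\sigma(v).
\]
Here $\abs{w}^k \leq 2$ for $k \leq N+1$, and $\abs{v-w} \geq \frac{1}{2N}$. By
\eqref{eq:pos}, $\abs{\psi^{\out}(w)} \leq C\epsilon N$.

(c) The measure $\ell^{\out}$ is carried by $(-2,2)$, and by the last estimate its angular
density is bounded by $C\epsilon N$. Hence $\abs{\ell^{\out}}(J_y) \leq C\epsilon N y$,
which gives the first inequality.

For every real $v \neq 0$ we have $\abs{p_v}(J_y) \leq 3p_v(J_y)$. This is trivial if
$\abs{v} \geq 1$. If $\abs{v} < 1$, it reads $2 + t \leq 3(2-t)$, where
$t = p_{1/v}(J_y) \leq 1$. Integrating, and using $\ell(\R) = 0$, we find
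\[
\abs{\ell^{\inn}}(J_y) \leq 3\ell^{\inn}(J_y) = -3\ell(I_y) - 3\ell^{\out}(J_y).
\]
The second inequality follows.
\end{proof}

\section{The Nonlinear Problem}
We use the subordination theorem \cite{Voi93,Bia98} in the form given in \cite{BB07}. For
any probability measures $\nu_1, \nu_2$ there are analytic maps
$\omega_1, \omega_2 : \C^+ \to \C^+$ such that
\[
G_{\nu_1} \circ \omega_1 = G_{\nu_2} \circ \omega_2 = G_{\nu_1 \boxplus \nu_2}, \qquad
\omega_1(z) + \omega_2(z) = z + 1/G_{\nu_1 \boxplus \nu_2}(z).
\]
The following consequence is well known; we include its short proof.

\begin{Lemma}
\label{lem:sub}
Let $\nu_1, \ldots, \nu_n$ be probability measures, $n \geq 2$, and $z \in \C^+$. The system
\[
G_{\nu_j}(\omega_j) = g \quad (1 \leq j \leq n), \qquad
\sum_j \omega_j = z + \frac{n-1}{g}
\]
has exactly one solution with all $\omega_j \in \C^+$. For this solution,
$g = G_{\nu_1 \boxplus \cdots \boxplus \nu_n}(z)$.
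\end{Lemma}

\begin{proof}
The functions $h_j(\omega) = 1/G_{\nu_j}(\omega) - \omega$ have nonnegative imaginary part
on $\C^+$. For $n = 2$, the subordination theorem provides a solution with the stated $g$.
In any solution, $\omega_1$ is a fixed point of $\omega \mapsto z + h_2(z + h_1(\omega))$.
This self-map of $\C^+$ takes values in $\{\im \omega \geq \im z\}$, so it is not the
identity. By the Schwarz lemma it has at most one fixed point.

For $n > 2$, any solution satisfies
\[
\omega := \omega_1 + \omega_2 - 1/g = z + \sum_{j \geq 3} h_j(\omega_j) \in \C^+ .
\]
By the case $n = 2$, applied at the point $\omega$, replacing $(\omega_1, \omega_2)$ by
$\omega$ is a bijection onto the solutions of the system for
$\nu_1 \boxplus \nu_2, \nu_3, \ldots, \nu_n$. Now use induction.
\end{proof}

We keep the notation of \S\ref{sec:setting} and put $\nu_j = \mu_j \circ S_{b_j}$. If
$b_j w \in \D^-$, then $1/w + b_j^2 w = b_j K(b_j w)$ lies in $\C^+$. Writing
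$\mu_j = \chi + (\mu_j - \chi)$, we get
\begin{equation}
\label{eq:G}
G_{\nu_j}\Bigl( \frac1w + b_j^2 w \Bigr) = w + \frac{w \, \psi_j(w)}{1 - b_j^2 w^2}.
\end{equation}

\begin{Thm}
\label{thm:gen}
Suppose that $0 < b_j \leq 1/\sqrt2$ and $\sum b_j^2 = 1$. Put
\[
\lambda = \nu_1 \boxplus \cdots \boxplus \nu_n, \qquad
Q = \Bigl( \sum_j \norm{\ell_j}^2 \Bigr)^{1/2}, \qquad \Lambda = \norm{\ell} + Q .
\]
\begin{enumerate}
\item $\norm{\lambda - \chi - \ell} \leq C \bigl( \Lambda \log(2 + 1/\Lambda) \bigr)^{3/2}
+ C \sum_j \mu_j \bigl( \abs{x} \geq K(10 b_j/9) \bigr)$.
\item $\norm{\lambda - \chi} \leq C (\norm{\ell} + Q^{4/3})$.
\item There is an absolute constant $\Lambda_0 > 0$ such that
$\norm{\ell} \leq 4\norm{\lambda - \chi} + \Lambda/10$ whenever $\Lambda \leq \Lambda_0$.
\end{enumerate}
\end{Thm}

\begin{proof}
We will choose a large absolute constant $A \geq 1$, and then a small $\Lambda_0 \leq 1/4$
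depending on $A$. Until $A$ is fixed, the constants $C$ do not depend on it. If
$\Lambda > \Lambda_0$, then (a) and (b) follow from $\norm{\lambda - \chi} \leq 2$. If
$\Lambda = 0$, then every $\mu_j$ equals $\chi$, and so does $\lambda$. Assume therefore
that $0 < \Lambda \leq \Lambda_0$.

\emph{Step 1: parameters.} Let $N$ be the least even integer with
$2^{1-N/2} \leq \Lambda^2$. Then $10 \leq N \leq C \log(1/\Lambda)$ and
$\sum b_j^N \leq \Lambda^2$. We apply Proposition~\ref{prop:lin} both to the whole family,
with parameters $\epsilon, \tau$, and to each single summand, with parameters
$\epsilon_j, \tau_j$. Note that
\[
\epsilon \leq 2\Lambda, \qquad \Bigl( \sum_j \epsilon_j^2 \Bigr)^{1/2} \leq 2\Lambda,
\qquad \sum_j \tau_j = \tau \leq C(\norm{\ell} + \Lambda^2).
\]
Put
\[
\gamma = \tau + (\Lambda N)^{3/2}, \qquad y = A\gamma^{1/3}.
\]
Then $\gamma \leq C\Lambda$, and $y \leq N^{-2}$ if $\Lambda_0$ is small enough.

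Fix $x = 2\cos\theta \in I_y$, and let $w_0 = e^{-i\theta}$ and
$r = \frac12 \min(\sin\theta, 1/N) \geq y/2$. Write $D(s)$ for the closed disc of radius $s$
about $w_0$, and let $M_j = \max_{D(r)} \abs{\psi_j}$. Since
$\Lambda N + \tau/y \leq 2\gamma^{2/3}$, Proposition~\ref{prop:lin}(b) gives
\[
\max_{D(r)} \abs{\psi} \leq M, \qquad \sum_j M_j^2 \leq M^2, \qquad
\text{where } M = C\gamma^{2/3}.
\]
In particular $M/r^2 \leq C/A^2$, which is as small as we wish. By Cauchy's estimate,
$\abs{\psi_j'} \leq 2M_j/r$ and $\abs{\psi'} \leq 2M/r$ on $D(r/2)$.

\emph{Step 2: inverting the Cauchy transforms.} On $D(r)$ we have $\abs{w} \leq 1.05$, so
the last term in \eqref{eq:G} is bounded by $3M_j < r/4$. Let $g \in D(r/4)$. By Rouch\'e's
theorem there is a unique $w_j \in D(r/2)$ at which the right side of \eqref{eq:G} equals
$g$. It depends analytically on $g$, and $\abs{w_j - g} \leq 3M_j$. The point
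$\omega_j = 1/w_j + b_j^2 w_j \in \C^+$ satisfies $G_{\nu_j}(\omega_j) = g$ and
\[
\omega_j - \frac1g - b_j^2 g = (g - w_j) \frac{1 - b_j^2 g w_j}{g w_j}
= \frac{\psi_j(w_j)}{g} \cdot \frac{1 - b_j^2 g w_j}{1 - b_j^2 w_j^2}.
\]
Summing over $j$, we obtain
\[
Z(g) := \sum_j \omega_j - \frac{n-1}{g} = K(g) + \frac{\Phi(g)}{g}, \qquad
\Phi(g) = \sum_j \psi_j(w_j) \frac{1 - b_j^2 g w_j}{1 - b_j^2 w_j^2}.
\]
The last fraction is $1 + O(M_j)$, and $\abs{\psi_j(w_j) - \psi_j(g)} \leq 6M_j^2/r$. Hence
on $D(r/4)$,
\begin{equation}
\label{eq:Phi}
\abs{\Phi - \psi} \leq CM^2/r, \qquad \abs{\Phi} \leq 2M .
\end{equation}

\emph{Step 3: the density in the bulk.} We have
\[
g \, (Z(g) - x) = (g - w_0)(g - \bar w_0) + \Phi(g).
\]
On $D(r/4)$, $\abs{g - \bar w_0} \geq \sin\theta \geq 2r$. So on the boundary of this disc
the product on the right has modulus at least $r^2/2 > 2M$. By Rouch\'e's theorem $Z - x$
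has a simple zero $g_0$ inside the disc, and $\abs{g_0 - w_0} \leq M/r$.

Let $g(z)$ be the local inverse of $Z$ with $g(x) = g_0$. By Lemma~\ref{lem:sub},
$g(z) = G_\lambda(z)$ for $z \in \C^+$ near $x$. Thus $\lambda$ is absolutely continuous
near $x$, and its angular density at $\theta$ is $-\frac2\pi \sin\theta \, \im g_0$. Since
$w_0 - \bar w_0 = -2i\sin\theta$, the equation for $g_0$ and \eqref{eq:Phi} give
\[
2i \sin\theta \, (g_0 - w_0) = \Phi(g_0) + (g_0 - w_0)^2 = \psi(w_0) + O(M^2/r^2).
\]
The real part of the left side is $\pi$ times the angular density of $\lambda - \chi$, and
$\re \psi(w_0)$ is $\pi$ times that of $\ell$. So the measure
$\Delta = \lambda - \chi - \ell$ has angular density $O(M^2/r^2)$ on $I_y$. Integrating over
$\theta$,
\begin{equation}
\label{eq:bulk}
\abs{\Delta}(I_y) \leq CM^2 (N^2 + 1/y) \leq CM^2/y \leq C\gamma/A .
\end{equation}

\emph{Step 4: the edges.} By Proposition~\ref{prop:lin}(c) and \eqref{eq:bulk},
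\[
\norm{\ell} \leq 4\norm{\lambda - \chi} + C\Lambda/A + C\Lambda/N .
\]
Now fix $A$ large enough for Steps 2 and 3 and so that the second term is at most
$\Lambda/20$. Then take $\Lambda_0$ so small that the same holds for the third term. This
proves (c).

The measure $\Delta$ has total mass $0$, so its norm is twice the mass of its negative part.
Also $\Delta \geq -\chi - \abs{\ell}$, because $\lambda$ is positive. Using \eqref{eq:bulk}
and Proposition~\ref{prop:lin}(c) again,
\[
\tfrac12 \norm{\Delta} \leq \abs{\Delta}(I_y) + \chi(J_y) + \abs{\ell}(J_y)
\leq C(\gamma + y^3 + \tau + \Lambda N y) \leq C\gamma .
\]
Since $1 + 1/N < 10/9$, formula \eqref{eq:sigma} shows that
$\tau_j \leq \mu_j(\abs{x} \geq K(10 b_j/9))$. This proves (a). Finally,
$\gamma \leq C(\norm{\ell} + \Lambda^{4/3}) \leq C(\norm{\ell} + Q^{4/3})$, which proves (b).
\end{proof}

\begin{proof}[Proof of the main Theorem]
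Take $\mu_j = \mu$ and $b_j = 1/\sqrt n$. Then $\lambda = T_n \mu$,
$\ell = L_n(\mu - \chi)$ and $Q = \norm{\ell}/\sqrt n$, so that
$\norm{\ell} \leq \Lambda \leq 2\norm{\ell}$. Theorem~\ref{thm:gen}(a) gives \eqref{eq:rem}.
Part (b) and the bound $\norm{\lambda - \chi} \leq 2$ give the upper bound in
\eqref{eq:main}. By (c), $\norm{\ell} \leq 5\norm{T_n \mu - \chi}$ whenever
$\norm{\ell} \leq a := \Lambda_0/2$.

It remains to rule out a sequence of pairs $(\mu, n)$ along which $\norm{\ell} > a$ and
$\norm{T_n \mu - \chi} \to 0$. Suppose that there is one. All limits below are taken along
this sequence, whose index we suppress.

Fix $w \in \D^-$, and put $z = K(w)$ and $g = G_{T_n \mu}(z)$. Then $g \to w$. By the
uniqueness in Lemma~\ref{lem:sub}, all the $\omega_j$ are equal. Their common value is
\[
\omega = \frac1g + \frac gn + \frac{z - K(g)}{n} = \frac1g + \frac gn + o(1/n).
\]
The imaginary part of $1/g + g/n$ is eventually bounded below by a positive constant, and
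Cauchy transforms of probability measures are uniformly Lipschitz on each half-plane
$\{\im \omega \geq \delta\}$, $\delta > 0$. Since $G_{\nu_1}(\omega) = g$, we get
$G_{\nu_1}(1/g + g/n) = g + o(1/n)$. By \eqref{eq:G}, $\psi(g) = n\psi_1(g) \to 0$.

Now let $t = a/\norm{\ell} < 1$. The probability measure $\chi + t(\mu - \chi)$ has $t\ell$
and $t\psi$ in place of $\ell$ and $\psi$, and $\norm{t\ell} = a$. Fix an even $N \geq 10$
with $2^{1-N/2} \leq a$, and apply Proposition~\ref{prop:lin} to $n$ copies of this measure,
so that $\epsilon \leq 2a$. By parts (a) and (b), the functions $t\psi$ form a normal family
on $U = (1 + \frac{1}{2N}) \D^-$. By the previous paragraph, every subsequential limit
vanishes on $\D^-$, and hence on $U$. So $t\psi \to 0$ locally uniformly on $U$, and
$\abs{t\ell}(I_y) \to 0$ for each $y$. Part (c) now gives $a \leq CaNy$ for all
$0 < y < 1$, a contradiction.
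\end{proof}

\section{Rates of Convergence}
Write $m_k(\mu)$ for the $k$-th moment of $\mu$. First we show that the eigenfunctions of
$L$ describe the actual orbits of $T$.

\begin{Cor}
Let $k \geq 3$. Suppose that $\int \abs{x}^k d\mu < \infty$ and that
$m_i(\mu) = m_i(\chi)$ for $i < k$. Put $\kappa = m_k(\mu) - m_k(\chi)$. Then
\[
\norm{n^{k/2-1} (T_n \mu - \chi) - \kappa e_k} \to 0 .
\]
In particular, $n^{k/2-1} \norm{T_n \mu - \chi} \to 2\abs{\kappa}/\pi$.
\end{Cor}

\begin{proof}
For $\eta = \mu - \chi$ we have $\int q_i \, d\eta = 0$ for $i < k$, and
$\int q_k \, d\eta = \kappa$. Lemma~\ref{lem:taylor}, with $k+1$ in place of $k$, and
dominated convergence give $\norm{P_b \eta - \kappa b^k e_k} = o(b^k)$ as $b \to 0$. Thus
$\ell = n^{1-k/2}(\kappa e_k + o(1))$, and both terms on the right of \eqref{eq:rem} are
$o(n^{1-k/2})$. Finally, $\norm{e_k} = 2/\pi$.
\end{proof}

Next we determine which measures are attracted to $\chi$ at a given rate.

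\begin{Cor}
For a real number $s > 2$ and a probability measure $\mu$, the following are equivalent.
\begin{enumerate}
\item $\norm{T_n \mu - \chi} = O(n^{1-s/2})$.
\item $\norm{T^m \mu - \chi} = O(2^{m(1-s/2)})$.
\item $\mu(\abs{x} > R) = O(R^{-s})$ as $R \to \infty$; $m_i(\mu) = m_i(\chi)$ for all
integers $0 < i < s$; and, if $s$ is an integer, $\int_{-R}^R x^s d\mu = O(1)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Let $\eta = \mu - \chi$. By \eqref{eq:main}, conditions (a) and (b) say that
$\norm{P_b \eta} = O(b^s)$ along $b = n^{-1/2}$ and along $b = 2^{-m/2}$, respectively. By
\S\ref{sec:kernel}, $P_b \eta$ has mass $\mu(\abs{x} > K(b))$ off $[-2,2]$. So each of the
three conditions implies the tail bound in (c), and we may assume it.

Apply Lemma~\ref{lem:taylor} with $k = \lfloor s \rfloor + 1$ for $\abs{x} \leq 1/b$, and
the bound $\norm{P_b \delta_x} \leq 2$ for the other $x$. This gives, in norm,
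\[
P_b \eta = \sum_{0 \leq i \leq s} b^i e_i \int_{-1/b}^{1/b} q_i \, d\eta + O(b^s).
\]
The $e_i$ are linearly independent. Hence $\norm{P_b \eta} = O(b^s)$ if and only if the
$i$-th integral is $O(b^{s-i})$ for each $i \leq s$. For $i < s$ this integral equals
$\int q_i \, d\eta + O(b^{s-i})$, so the requirement is $\int q_i \, d\eta = 0$. For $i = s$
the requirement is that $\int_{-R}^R x^s d\mu$ be bounded along the sequence $R = 1/b$. It
is then bounded for all $R$, since $\int_{R < \abs{x} \leq 2R} \abs{x}^s d\mu = O(1)$.
\end{proof}

For unequal summands we have the following Berry--Esseen inequalities.

\begin{Cor}
\label{cor:BE}
Let $\nu_1, \ldots, \nu_n$ be centered probability measures whose variances add up to $1$,
and let $\lambda = \nu_1 \boxplus \cdots \boxplus \nu_n$. Then
\[
\norm{\lambda - \chi} \leq C \sum_j \int \min(x^2, \abs{x}^3) \, d\nu_j .
\]
If the fourth moments are finite, then also
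\[
\norm{\lambda - \chi} \leq C \Bigl\vert \sum_j m_3(\nu_j) \Bigr\vert + C \sum_j m_4(\nu_j).
\]
\end{Cor}

\begin{proof}
Discard the summands equal to $\delta_0$, and write $\nu_j = \mu_j \circ S_{b_j}$, where
$\mu_j$ has variance $1$. Let $\beta_j = \int \min(x^2, \abs{x}^3) \, d\nu_j$. Splitting the
variance at $\abs{x} = b_j/2$ gives $b_j^2 \leq b_j^2/4 + 2\beta_j/b_j$, so
$b_j^3 \leq 3\beta_j$. Also $b_j^4 \leq m_4(\nu_j)$. Both inequalities are therefore trivial
if some $b_j > 1/\sqrt2$, and otherwise Theorem~\ref{thm:gen}(b) applies.

Lemma~\ref{lem:taylor} with $k = 3$ gives
$\norm{\ell_j} \leq C(b_j^3 + \beta_j) \leq C\beta_j$. So $\norm{\ell}$ and $Q$ are at most
$C\sum \beta_j$, and the first inequality follows (it is trivial if $\sum \beta_j > 1$).
With $k = 4$ the lemma gives $\norm{\ell_j - m_3(\nu_j) e_3} \leq C m_4(\nu_j)$, which
bounds $\norm{\ell}$ as required. Since $\norm{\ell_j} \leq C\beta_j \leq C m_4(\nu_j)^{3/4}$,
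\[
Q^{4/3} \leq C \Bigl( \sum_j m_4(\nu_j)^{3/2} \Bigr)^{2/3} \leq C \sum_j m_4(\nu_j).
\qedhere
\]
\end{proof}

\begin{Ex}
Let $\mu$ have mean $0$, variance $1$ and finite fourth moment. Take
$\nu_j = \mu \circ S_{a_j}$, where $(a_1, \ldots, a_n)$ is uniformly distributed on the unit
sphere. Then $\mathbb E \sum a_j^4 \leq 3/n$ and $\mathbb E (\sum a_j^3)^2 \leq 15/n^2$, so
Corollary~\ref{cor:BE} gives
\[
\mathbb E \norm{\lambda - \chi} \leq C m_4(\mu)/n .
\]
This is a free version, in total variation, of the theorem of Klartag and Sodin \cite{KS12}.
Neufeld \cite{Neu24} obtained the rate $n^{-1/2}$ in the Kolmogorov distance, and the rate
$n^{-1}$ in a weaker pseudometric.
\end{Ex}

The next two examples, both with $n = 2$, show that \eqref{eq:rem} is sharp.

\begin{Ex}
Let $N$ be large, $h = 4^{-N}$, $a_k = 2(1 - k/N)$, and
\[
\mu = \chi - h \sum_{k=1}^{N-1} 2^{k-1} a_k (e_{2k} - e_{4N}).
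\]
We have $\abs{\cos 2k\theta - \cos 4N\theta} \leq 8N^2 \sin^2\theta$ and
$\sum 2^{k-1} a_k \leq 2^N$. So $\mu$ is a probability measure on $[-2,2]$, and the last
term in \eqref{eq:rem} vanishes. The angular density of $\ell$ is
$\frac h\pi \bigl( 1 - F(\theta) + O(2^{-N}) \bigr)$, where
$F(\theta) = 1 + \sum a_k \cos 2k\theta$ is the Fej\'er kernel at $2\theta$. Hence
$ch \leq \norm{\ell} \leq Ch$.

Since $F(\theta) \geq N/2$ for $\theta \leq c/N$, the angular density of $\chi + \ell$ is at
most $-chN$ for $0 < \theta < c\sqrt{hN}$. But $T\mu$ is positive, so
\[
\norm{T\mu - \chi - \ell} \geq c(hN)^{3/2}
\geq c \bigl( \norm{\ell} \log(1/\norm{\ell}) \bigr)^{3/2}.
\]
\end{Ex}

\begin{Ex}
\label{ex:atom}
Let $\mu = (1-h)\chi + h\delta_x$, where $x > 3/\sqrt2 = K(1/\sqrt2)$ and $0 < h < 1/2$. By
\S\ref{sec:kernel}, $\ell$ has an atom of mass $2h$, and $\norm{\ell} \leq 8h$. On the other
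hand $T\mu$ has no atoms, since an atom of a free convolution requires atoms of the two
factors whose masses add up to more than $1$ \cite[Theorem 7.4]{BV98}. Thus
$\norm{T\mu - \chi - \ell} \geq 2h$, and the last term in \eqref{eq:rem} cannot be omitted.
\end{Ex}

\subsection{Discussion}
Since $x_2 > 2.05$, inequality \eqref{eq:rem} shows that $T$ is Fr\'echet differentiable at
$\chi$ in total variation, relative to the probability measures on $[-2.05, 2.05]$. These
include the measures in the stability statement of \cite{Ans99}. By Example~\ref{ex:atom},
on all probability measures $T$ is not even G\^ateaux differentiable at $\chi$ in this norm.
The comparison \eqref{eq:main} holds nevertheless.

In classical probability the comparison fails. If $\mu = \frac12(\delta_{-1} + \delta_1)$,
the normalized sums are discrete, so they stay at distance $2$ from the Gaussian law
$\mathcal N$. Yet the linear term
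$n \bigl( (\mu - \mathcal N) * \mathcal N^{*(n-1)} \bigr) \circ S_{1/\sqrt n}$ has norm
$O(1/n)$, by Taylor's formula.

We have not optimized the constants, and the constant $c$ in \eqref{eq:main} comes from a
compactness argument. We have also not treated the freely stable laws of index $\alpha < 2$,
whose linearizations are computed in \cite{Ans99} as well.

\end{document}
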